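\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\RR}{{\cal R}}
\newcommand{\W}{{\cal W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\bn}{\bigskip\noindent}
\newcommand{\pf}{\mn{\bf Proof.} }
\newcommand{\note}{\bn{\bf Note.} }
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}

\title{Almost-complex structures of minimal energy\\ and the Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a necessary and sufficient condition, on an
arbitrary compact riemannian manifold, for an orthogonal
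almost-complex structure to minimize the energy for all metrics in the
conformal class. This extends a theorem of Bor, Hern\'andez-Lamoneda
and Salvai on conformally flat manifolds. In dimension at least 6 we
also list all the conformally flat manifolds on which their lower
bound is sharp. The main step is to prove that a compact conformally
flat almost-K\"ahler manifold of such a dimension is flat and
K\"ahler. Finally, we show that every compact nearly-K\"ahler
6-manifold gives a local minimum of the energy, and we find the
absolute minima for the nearly-K\"ahler metrics on $\C P^3$ and on the
flag manifold.
\end{abstract}

\section{Introduction}

Let $(M^{2n},g)$, $n\geq2$, be a compact, connected, oriented
riemannian manifold. To an orthogonal almost-complex structure $J$,
with K\"ahler form $\omega=g(J\cdot,\cdot)$, one assigns the energy
$$E(J)=\int_M|\nabla\omega|^2,$$
which measures how far $(g,J)$ is from being K\"ahler. We call $J$ a
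{\em minimizer} if it has the least energy among the orthogonal
almost-complex structures inducing the given orientation.

The basic result on non-K\"ahler minimizers is due to Bor,
Hern\'andez-Lamoneda and Salvai [BHS]. They assume that $g$ is
conformally flat (anti-self-dual if $n=2$), bound $E$ from below by a
multiple of the total scalar curvature, and show that the bound is
reached by structures of three Gray-Hervella types: $\W_1\oplus\W_4$
for $n=3$, $\W_4$ for $n\neq3$, and $\W_2$. A structure of one of the
first two types is then a minimizer for the whole conformal class
$[g]$. Later work has dealt with critical points ([GM] and the survey
[D]), with weak minimizers [He] and with homotopy classes [FL]. As far
as we know, the criterion of [BHS] has not been improved.

\bn Two questions arise. The first is what can replace conformal
flatness. For the first two types we give a complete answer (Theorem
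1): {\em $J$ is a minimizer for every metric in $[g]$ if and only if it
is of one of these types and, at each point, maximizes
$\la W\omega,\omega\ra$ among the complex structures of the tangent
space}. Here $W$ is the Weyl tensor. There is a parallel sufficient
condition for type $\W_2$.

The second question is when the bound of [BHS] is the actual infimum of
the energy. For $n\geq3$ we show that, up to conformal equivalence,
{\em this happens only on flat K\"ahler manifolds, Hopf manifolds and
$S^6$}, and we find all the minimizers there (Theorem 2). The key
ingredient is an integral formula which implies that {\em a compact
conformally flat almost-K\"ahler manifold of dimension at least 6 is
flat and K\"ahler} (Theorem 3). This settles, in these dimensions, the
existence problem raised in [BHS, \S3.3]. Earlier results in this
direction need a further hypothesis, such as constant curvature [OS],
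Gray's second curvature identity [Ka], or non-negative Ricci curvature
[Ki].

\bn In the rest of the article we first prove Theorem 1, then treat the
conformally flat case, and finish with examples. These include
nearly-K\"ahler 6-manifolds, which fail the condition of Theorem 1
unless they are round. We show that they still give local minima
(Theorem 4), but not always absolute ones (Theorem 5).

\section{A Bochner formula with a Weyl term}

We norm forms so that $e^1\wedge\dots\wedge e^k$ has length 1, and the
curvature operator $\RR$ is the identity on the unit sphere. We write
$[[\Lambda^{p,q}]]$ for the real forms of type $(p,q)+(q,p)$, $s$ for
the scalar curvature, and $W(\omega)=\la W\omega,\omega\ra$.

Recall from [GH] that $\nabla\omega$ is a section of
$$\Lambda^1\otimes[[\Lambda^{2,0}]]=\W_1\oplus\W_2\oplus\W_3\oplus\W_4,$$
where $\W_1=\W_3=0$ if $n=2$. Type $\W_1$ means nearly-K\"ahler, and
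type $\W_2$ means almost-K\"ahler ($d\omega=0$). Type $\W_4$ means
locally conformally K\"ahler if $n\geq3$ and integrable if $n=2$. Let
$(\nabla\omega)_i$ be the components of $\nabla\omega$ and
$E_i=\int_M|(\nabla\omega)_i|^2$. We say that $J$ is of {\em conformal
type} if $n=3$ and it is of type $\W_1\oplus\W_4$, or if $n\neq3$ and
it is of type $\W_4$.

The following is the formula of [BH] used in [BHS], with its Weyl term
kept (see also [dRS]).

\begin{lema}
Let $C_g=\frac{2n-2}{2n-1}\int_Ms$. Every orthogonal $J$ satisfies
$$2E_1-E_2+(n-1)E_4=C_g-2\int_MW(\omega).$$
\end{lema}

\pf The forms $d\omega$ and $\delta\omega$ are the alternation and
minus the trace of $\nabla\omega$. Evaluating these maps on each $\W_i$
gives
$$|d\omega|^2=3|(\nabla\omega)_1|^2+|(\nabla\omega)_3|^2+|(\nabla\omega)_4|^2,
\qquad|\delta\omega|^2=(n-1)|(\nabla\omega)_4|^2.$$
Substitute this in the Weitzenb\"ock formula
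$$\int_M|d\omega|^2+|\delta\omega|^2=\int_M|\nabla\omega|^2+s-2\la\RR\omega,\omega\ra,$$
and use
\begin{equation}\label{RW}
\la\RR\omega,\omega\ra=W(\omega)+\frac{s}{4n-2}.
\end{equation}
\qed

\note With our norms $C_g$ is twice the constant so denoted in [BHS].

\mn We shall use the lemma in the two forms
\begin{align}
(n-1)E(J)&=C_g+\int_MQ_J,\label{plus}\\
E(J)&=-C_g+3E_1+E_3+nE_4+2\int_MW(\omega),\label{minus}
\end{align}
where
$$Q_J=(n-3)|(\nabla\omega)_1|^2+n|(\nabla\omega)_2|^2+(n-1)|(\nabla\omega)_3|^2-2W(\omega).$$
When $g$ is replaced by $e^{2f}g$, each term of $Q_J$ is multiplied by
$e^{-2f}$ (see [GH]).

Let $Z_x\cong SO_{2n}/U_n$ be the set of K\"ahler forms of the
positively oriented orthogonal complex structures on $T_xM$, and define
continuous functions on $M$ by
$$w_+(x)=\max_{\omega\in Z_x}W(\omega),\qquad w_-(x)=\min_{\omega\in Z_x}W(\omega).$$

\begin{lema}
We have $w_-\leq0\leq w_+$. Either function vanishes at $x$ if and only
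if $W$ does ($W^+$, if $n=2$).
\end{lema}

\pf The mean of $W(\omega)$ over $Z_x$ is an $SO_{2n}$-invariant linear
function of $W$, so it is zero. It remains to find the Weyl tensors
with $W(\omega)\equiv0$. For $n=2$ these are the ones with $W^+=0$,
since $Z_x$ is a sphere in $\Lambda^+$. For $n\geq3$ they form a
submodule of an irreducible module. It is a proper submodule because,
by (\ref{RW}), it does not contain the Weyl tensor of $\C P^n$. \qed

\bn We can now state the extension of the theorem of [BHS].

\begin{teo}
Let $(M^{2n},g)$, $n\geq2$, be any compact connected oriented
riemannian manifold, and $J_0$ a positively oriented orthogonal
almost-complex structure. The following are equivalent:
\begin{enumerate}
\item[(a)] $J_0$ is a minimizer for every metric in $[g]$.
\item[(b)] For every metric in $[g]$, $J_0$ has the least energy in its
homotopy class.
\item[(c)] $J_0$ is of conformal type and $W(\omega_0)=w_+$.
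\item[(d)] Either $J_0$ is of type $\W_4$ and $W(\omega_0)=w_+$, or
$(M,g,J_0)$ is conformally equivalent to the round $S^6$ with its
Cayley structure.
\end{enumerate}
Furthermore, every positively oriented orthogonal $J$ satisfies
\begin{itemize}
\item $(n-1)E(J)\geq C_g-2\int_Mw_+$, with equality if and only if $J$
satisfies (c);
\item $E(J)\geq-C_g+2\int_Mw_-$, with equality if and only if $J$ is of
type $\W_2$ and $W(\omega)=w_-$. Such a $J$ is therefore a minimizer
for $g$.
\end{itemize}
\end{teo}

\bn{\bf Remarks.}
\begin{enumerate}
\item By Lemma 2, Theorem 1 of [BHS] is the case $w_+=w_-=0$ of the two
inequalities. Their proof follows [BHS]. The new point is that (c) is
also necessary.
\item If $n$ is odd, or if $W=0$, the inequalities hold for both
orientations.
\item Here and in the next section we use the following theorem of
Butruille [Bu] and Cleyton and Ivanov [CI]: {\em on a connected
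6-manifold, compact or not, a structure of type $\W_1\oplus\W_4$ is
either of type $\W_4$ or globally conformal to a strict (i.e.\
non-K\"ahler) nearly-K\"ahler structure}. A strict nearly-K\"ahler
6-manifold is Einstein with $s>0$ [G2], and its Weyl tensor lies in
$S^2(\su_3)$ (see [CI]).
\end{enumerate}

\pf Pointwise $Q_J\geq-2w_+$, with equality everywhere exactly when $J$
satisfies (c). So the two inequalities and their equality cases follow
from (\ref{plus}) and (\ref{minus}). Condition (c) is conformally
invariant, hence it implies (a). Clearly (a) implies (b).

Assume (b) and let $J$ be homotopic to $J_0$. Formula (\ref{plus}) for
the metric $e^{2f}g$ gives
$$\int_Me^{(2n-2)f}\,(Q_J-Q_{J_0})\,vol_g\geq0$$
for every smooth $f$. Therefore $Q_J\geq Q_{J_0}$ at every point. Fix
$x\in M$ and trivialize $TM$ on a small ball about $x$ by radial
parallel transport. Since $Z_x$ is connected, we can deform $J_0$
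inside the ball to a structure $J$ which is constant near $x$ in this
trivialization, with $W(\omega)=w_+$ at $x$. Then $\nabla\omega=0$ at
$x$, so $Q_{J_0}(x)\leq Q_J(x)=-2w_+(x)$. This proves (c).

Clearly (d) implies (c). Finally, suppose (c) holds and $J_0$ is not of
type $\W_4$. Then $n=3$, and by Remark 3 we may assume that $(g,J_0)$
is strictly nearly-K\"ahler. Thus $w_+=W(\omega_0)=0$, and $W=0$ by
Lemma 2. So $M$ is an orientable spherical space form of even
dimension, that is, a round $S^6$. By [F], its only nearly-K\"ahler
structure up to isometry is the Cayley structure. \qed

\section{Conformally flat manifolds}

In this section $n\geq3$, $W=0$, and we allow structures of both
orientations. The bound of [BHS] is then
$$E(J)\geq b_g:=\max\Big\{\frac{C_g}{n-1},\,-C_g\Big\}.$$

\begin{teo}
Let $(M^{2n},g)$, $n\geq3$, be a compact connected conformally flat
manifold which admits an almost-complex structure. Then $\inf E>b_g$,
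unless $(M,g)$ is conformally equivalent to one of the following:
\begin{enumerate}
\item a flat K\"ahler manifold;
\item a Hopf manifold $(\C^n\setminus\{0\})/\Gamma$, with
$\Gamma\subset\R^+\times U_n$;
\item the round $S^6$.
\end{enumerate}
In these cases $\min E=C_g/(n-1)$, and $J$ is a minimizer if and only
if $(M,g,J)$ is conformally equivalent to a manifold of the list with
its standard structure.
\end{teo}

\begin{teo}
A compact conformally flat almost-K\"ahler manifold of dimension
$2n\geq6$ is flat and K\"ahler.
\end{teo}

\bn{\bf Remarks.}
\begin{enumerate}
\item In particular, all the minimizers on $S^6$ are conformally
equivalent to the Cayley structure, a point left open in [BHS, \S3.1].
This part needs only [Bu], [CI] and [F].
\item Theorem 3 is false in dimension 4. If $\Sigma$ is a hyperbolic
surface, the conformally flat classes on $\Sigma\times S^2$ near the
product class contain almost-K\"ahler metrics, and most of them contain
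no K\"ahler metric (see [BL]).
\item It is also false without compactness [CDDHO]. A complete example
is $H^{n+1}\times S^{n-1}$, with $g=(dt^2+|dx|^2)/t^2+|du|^2$ and
$\omega=d(u\cdot dx/t)$, where $x\in\R^n$ and $u\in S^{n-1}$.
\end{enumerate}

\subsection{An integral formula}

Let $(M,g,J)$ be compact, conformally flat and almost-K\"ahler. Write
$\nabla=D+\xi$, where $\xi_X=\frac12J\nabla_XJ$ and $D$ is the canonical
hermitian connection. We use a unitary frame $e_1,\dots,e_n$ of
$T^{1,0}$ and sum over repeated indices. Type $\W_2$ means that the
only non-zero components of $\xi$ are $a_{ijk}=g(\xi_{e_i}e_j,e_k)$ and
their conjugates, and that
\begin{equation}\label{sym}
a_{ijk}=-a_{ikj},\qquad a_{ijk}+a_{jki}+a_{kij}=0.
\end{equation}
The torsion of $D$ is then $T(e_i,e_j)=a_{kij}\bar e_k$,
$T(e_i,\bar e_j)=0$. With
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ we have
$$R(X,Y)=R^D(X,Y)+(D_X\xi)_Y-(D_Y\xi)_X+\xi_{T(X,Y)}+[\xi_X,\xi_Y].$$
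Since $W=0$ we also have, in terms of the Schouten tensor $P$,
\begin{align*}
g(R(X,Y)U,V)={}&P(Y,U)g(X,V)+P(X,V)g(Y,U)\\
&-P(X,U)g(Y,V)-P(Y,V)g(X,U).
\end{align*}
Put $A_{ij}=P(e_i,e_j)$, $q_{i\bar j}=-P(e_i,\bar e_j)$ and
$K_{i\bar jk\bar l}=-g(R^D(e_i,\bar e_j)e_k,\bar e_l)$. Comparing the
components $ijkl$, $\bar ijkl$, $\bar i\bar jkl$ and $i\bar jk\bar l$ of
the two expressions for $R$, we get
\begin{align}
D_ia_{jkl}&=D_ja_{ikl},\label{c1}\\
D_{\bar i}a_{jkl}&=A_{jk}\delta_{il}-A_{jl}\delta_{ik},\label{c2}\\
a_{pkl}\bar a_{pij}&=q_{k\bar i}\delta_{jl}+q_{l\bar j}\delta_{ik}
-q_{k\bar j}\delta_{il}-q_{l\bar i}\delta_{jk},\label{c3}\\
K_{i\bar jk\bar l}&=q_{k\bar j}\delta_{il}+q_{i\bar l}\delta_{jk}+a_{ikp}\bar a_{jlp}.\label{c4}
\end{align}
Equation (\ref{c3}) is Gray's identity [G1] in our setting. It shows
that the eigenvalues of $q$ satisfy
\begin{equation}\label{pos}
q_k+q_l=\sum_p|a_{pkl}|^2\geq0\qquad(k\neq l).
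\end{equation}

In this subsection and the next, the squared norm of an array is the
sum of the squared moduli of its entries, and $\la S,S'\ra=\tr SS'$ for
hermitian matrices. Set
$$t=\tr q,\qquad B_{i\bar j}=a_{ikl}\bar a_{jkl},\qquad
H_{i\bar j}=a_{kil}\bar a_{kjl}.$$
From (\ref{sym}) we get $a_{ijr}\bar a_{jpr}=\frac12B_{i\bar p}$. Taking
a trace of (\ref{c3}), and its squared norm, we get
\begin{equation}\label{BH}
H=(n-2)q+tI,\qquad
\tfrac14|B|^2=\sum_{k<l}(q_k+q_l)^2=(n-2)|q|^2+t^2=\la q,H\ra.
\end{equation}
In particular $\tr B=\tr H=|a|^2=2(n-1)t$.

The next identity is of the kind introduced by Sekigawa [S] for
Einstein metrics.

\begin{lema}
$\displaystyle\int_M(n-1)|A|^2+\la q,H-B\ra=0.$
\end{lema}

\pf Since $T(e_i,\bar e_j)=0$, the Ricci identity reads
$(D_iD_{\bar j}-D_{\bar j}D_i)\alpha_k=K_{i\bar jk\bar p}\alpha_p$. By
(\ref{c2}), $D_{\bar j}a_{jkl}=0$. Apply $D_{\bar j}$ to (\ref{c1}),
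commute the derivatives on both sides and contract with $\bar a_{ikl}$.
The result is
$$\bar a_{ikl}D_jD_{\bar j}a_{ikl}=S_1-S_2,$$
where
\begin{align*}
S_1&=(K_{j\bar ji\bar p}a_{pkl}+2K_{j\bar jk\bar p}a_{ipl})\bar a_{ikl},\\
S_2&=(K_{i\bar jj\bar p}a_{pkl}+2K_{i\bar jk\bar p}a_{jpl})\bar a_{ikl}.
\end{align*}
By (\ref{c4}),
$$K_{j\bar ji\bar p}=(2q+H)_{i\bar p},\qquad
K_{i\bar jj\bar p}=(tI+nq+\tfrac12B)_{i\bar p},$$
$$K_{i\bar jk\bar p}a_{jpl}\bar a_{ikl}
=q_{k\bar j}a_{jil}\bar a_{ikl}+q_{i\bar p}a_{kpl}\bar a_{ikl}+|H|^2
=\la q,B\ra+|H|^2.$$
Hence, using (\ref{BH}),
\begin{align*}
S_1&=\la2q+H,B+2H\ra=t|a|^2+n\la q,B\ra+4\la q,H\ra+2|H|^2,\\
S_2&=t|a|^2+(n+2)\la q,B\ra+2\la q,H\ra+2|H|^2,
\end{align*}
so $S_1-S_2=2\la q,H-B\ra$. The array (\ref{c2}) has squared norm
$2(n-1)|A|^2$. Therefore
$$D_j(\bar a_{ikl}D_{\bar j}a_{ikl})=2(n-1)|A|^2+2\la q,H-B\ra.$$
As $\xi$ is trace-free, $D$ and $\nabla$ define the same divergence. So
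the left-hand side has integral zero. \qed

\bn The scalar curvature of $M$ is non-positive, which is the
unfavourable sign in Sekigawa's argument. Nevertheless the integrand
has a sign.

\begin{lema}
If $n\geq3$ then $\la q,H-B\ra\geq0$ at every point.
\end{lema}

\pf Choose the frame so that $q$ is diagonal.

Let $n=3$ and write $a_{ikl}=m_{ip}\epsilon_{pkl}$. The cyclic identity
in (\ref{sym}) says that $\tr m=0$. By (\ref{c3}), $m^*m=tI-q$. Call its
eigenvalues $\sigma_p$; their sum is $2t$. Also $B=2mm^*$. Thus
$$\la q,H\ra=\sum\sigma_p^2,\qquad
\la q,B\ra=4t^2-2\tr(m^*mmm^*)=\Big(\sum\sigma_p\Big)^2-2|m^2|^2.$$
The adjugate of $m$ satisfies $|\adj m|^2=\sum_{p<r}\sigma_p\sigma_r$,
and by Cayley-Hamilton $\adj m=m^2-\frac12(\tr m^2)I$. It follows that
$$\la q,H-B\ra=2|m^2|^2-2|\adj m|^2=\tfrac12|\tr m^2|^2\geq0.$$

Let $n\geq4$. We claim that $t^2-|q|^2=\sum_{i\neq j}q_iq_j\geq0$. This
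is clear if no $q_i$ is negative. If, say, $q_n=-b<0$, then the other
eigenvalues are at least $b$ by (\ref{pos}). Denoting their sum by
$t'$, we get $\sum_{i\neq j}q_iq_j\geq(n-2)bt'-2bt'\geq0$, as claimed.
Now let $q_0,B_0$ be the trace-free parts of $q,B$. From (\ref{BH}) and
$\tr B=2(n-1)t$,
$$\tfrac14|B_0|^2=|q_0|^2-(n-3)(t^2-|q|^2)\leq|q_0|^2.$$
Since $\tr H=\tr B$, we conclude that
$$\la q,H-B\ra=(n-2)|q_0|^2-\la q_0,B_0\ra\geq(n-4)|q_0|^2\geq0.$$
\qed

\subsection{Proof of Theorem 3}

Lemmas 3 and 4 give $A=0$, so $P$ is $J$-invariant. We show next that
$\nabla P=0$. This step is due to Kassabov [Ka], and we include a short
proof.

Since $W=0$, the tensor $\nabla P$ is totally symmetric. We have
$(\nabla_{\bar e_k}P)(e_i,e_j)=D_{\bar k}A_{ij}=0$, so all its
components of mixed type vanish. In a frame diagonalizing $q$ at a
point, the remaining ones are, up to conjugation,
$$(\nabla_{e_i}P)(e_j,e_k)=(q_k-q_j)a_{ijk}\qquad\mbox{(no sum)}.$$
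Suppose one of these is not zero. By symmetry the real numbers
$x=q_k-q_j$, $y=q_i-q_k$, $z=q_j-q_i$ are non-zero, and (\ref{sym})
gives $1/x+1/y+1/z=0$. Together with $x+y+z=0$ this forces
$x^2+y^2+z^2=0$, a contradiction. So $\nabla P=0$.

By de Rham's theorem, the universal cover of $M$ is the product of
leaves of the eigendistributions of $P$. These are $J$-invariant, hence
almost-K\"ahler. The factor with eigenvalue $\lambda$ has constant
curvature $2\lambda$. Two distinct eigenvalues add up to zero, since
mixed planes are flat. By (\ref{pos}), a factor with $\lambda>0$ has
real dimension 2. So if $P\neq0$ the cover is, up to scale, $H^{2n}$ or
$H^{2n-2}\times S^2$. But Oguro and Sekigawa [OS] proved that real
hyperbolic space of dimension at least 4 has no compatible
almost-K\"ahler structure. Hence $P=0$. Then $g$ is flat, and $a=0$ by
(\ref{pos}). \qed

\subsection{Proof of Theorem 2}

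We need a fact about developing maps. The proof uses the recurrence
argument of Fried [Fr]; see [Km] for related results.

\begin{lema}
Let $M$ be a compact connected conformally flat manifold of dimension
$m\geq3$, with developing map
$\dev:\widetilde M\to S^m=\R^m\cup\{\infty\}$. If $\infty$ is fixed by
the holonomy and lies in the image of $\dev$, then $M$ is conformally
equivalent to $S^m$.
\end{lema}

\pf The holonomy acts on $\R^m$ by similarities. Call an open subset of
$\widetilde M$ a {\em cap} if $\dev$ maps it diffeomorphically onto the
complement in $S^m$ of a closed euclidean ball of radius $\geq0$. The
images of two caps have connected intersection, so two caps which meet
contain the same point over $\infty$. In particular, the
$\pi_1(M)$-translates of a cap are pairwise disjoint.

Fix $p$ over $\infty$, and let $U\ni p$ be the cap over
$\{|z|>r\}\cup\{\infty\}$ with the least possible $r$. Consider the lifts
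to $U$ of the radial rays running in towards $\{|z|=r\}$. Suppose each
of them accumulates somewhere in $\widetilde M$. Then $(\dev|_U)^{-1}$
extends across every boundary point, hence to a neighbourhood of
$\{|z|\geq r\}$. So $r=0$ and $\widetilde M=S^m$. As $\pi_1(M)$ fixes
$p$, it is trivial and we are done.

Otherwise some lifted ray has no accumulation point. Since $M$ is
compact, there are points $x_k$ on it and distinct $\gamma_k\in\pi_1(M)$
such that $y_k=\gamma_kx_k$ converges to some $y$. A cap meets at most
one translate of $U$, so $\dev y\neq\infty$. Take a neighbourhood $V$ of
$y$ mapped diffeomorphically onto a ball of radius $3\varepsilon$ about
$\dev y$. The cap $\gamma_kU$ contains the lift of an open ball centred
at $\dev y_k$, one of whose radii lifts to the end of the translated
ray. For large $k$ this ball has radius at least $\varepsilon$, since
otherwise the ray would converge in $V$. Hence $y\in\gamma_kU$ for all
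large $k$, contradicting disjointness. \qed

\bn We turn to the theorem. The standard structures on the listed
manifolds are of conformal type, so by Theorem 1 they are minimizers,
with energy $C_g/(n-1)$.

Conversely, assume $\inf E=b_g$. As in [He], we enlarge the class of
competitors to all orthogonal $J$ of Sobolev class $W^{1,2}$. In this
class a minimizer $J$ exists, by weak compactness and Rellich's theorem.
Formulas (\ref{plus}) and (\ref{minus}) remain valid: the integrated
Weitzenb\"ock formula holds for all 2-forms of class $W^{1,2}$, and the
rest of the proof of Lemma 1 is pointwise. Therefore $E(J)=b_g$.

Suppose $b_g=-C_g$. By (\ref{minus}), $d\omega=\delta\omega=0$ weakly.
So $\omega$ is smooth, and $(g,J)$ is flat K\"ahler by Theorem 3.

Suppose $b_g=C_g/(n-1)$. By (\ref{plus}), $Q_J=0$ almost everywhere, so
$J$ is a minimizer in $W^{1,2}$ for every metric in $[g]$. Choosing such
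a metric flat near a given point, we see that $J$ is locally an energy
minimizing map into $O_{2n}/U_n$. By Schoen and Uhlenbeck [SU], it is
smooth outside a closed set of Hausdorff codimension at least 3. The
complement $N$ of this set is connected and $\pi_1(N)=\pi_1(M)$, so
$\widetilde N\subset\widetilde M$. By Liouville's theorem, every
conformal immersion $\widetilde N\to S^{2n}$ is the restriction of a
developing map of $M$. On $N$ the structure $J$ is of conformal type,
and Remark 3 of Section 2 leaves two cases.

\begin{enumerate}
\item {\em $n=3$ and $J$ is strictly nearly-K\"ahler for a conformal
metric on $N$.} This metric is Einstein and conformally flat, so it has
constant positive curvature. Developing it isometrically, we see that
the holonomy of $M$ lies in $O_7$. Hence the metric extends to $M$,
which is then a round $S^6$.

\item {\em $J$ is locally conformally K\"ahler on $N$.} Then
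$\widetilde N$ has a K\"ahler metric on which $\pi_1(M)$ acts by
holomorphic homotheties. It is conformally flat, hence flat [Be, 2.68].
So $M$ has a developing map which sends $\widetilde N$ holomorphically
into $\C^n$, with holonomy in $\C^n\rtimes(\R^+\times U_n)$. If $\infty$
lies in its image, then $M=S^{2n}$ by Lemma 5, and $n=3$ because $M$ is
almost-complex [BS]. If not, $M$ is a compact similarity manifold. By
Fried's theorem [Fr], either $\dev$ is a diffeomorphism onto $\C^n$ and
the holonomy is isometric, or it is a diffeomorphism onto the
complement of a point fixed by the holonomy. These are items 1 and 2 of
the list.
\end{enumerate}

Finally, apply the same argument to a smooth minimizer, with $N=M$. It
identifies $J$ with the standard structure, using [F] in the case of
$S^6$. \qed

\section{Examples}

We now leave the conformally flat case. We first apply Theorem 1, and
then study some manifolds on which its condition fails.

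\subsection{Locally conformally K\"ahler manifolds}

\begin{cor}
Let $(M^{2n},g,J_0)$ be compact and locally conformally K\"ahler. If the
local K\"ahler metrics have non-negative bisectional curvature, then
$J_0$ is a minimizer for every metric in $[g]$. For $n=2$, this
conclusion holds if and only if they have non-negative scalar
curvature.
\end{cor}

\pf We check (c) in a local K\"ahler metric. By (\ref{RW}) we may
replace $W$ by $\RR$, which vanishes on $[[\Lambda^{2,0}]]$. The
$(1,1)$-part of any $\omega\in Z_x$ is $\sum c_j\,v_j\wedge J_0v_j$ for
some unitary basis $v_j$, with $|c_j|\leq1$. So
$\la\RR\omega,\omega\ra=\sum c_jc_kR_{jk}$, where the $R_{jk}$ are
bisectional curvatures. If these are non-negative, the sum is largest
when all $c_j=1$. For $n=2$, the eigenvalues of $W^+$ are $s/6$, on
$\omega_0$, and $-s/12$ twice. \qed

\bn Here are some instances.
\begin{itemize}
\item Any metric conformal to a hermitian symmetric space of compact
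type.
\item The Hopf manifold $S^{2n-1}\times S^1$, where the sphere has a
Berger metric with shortened fibres. The local K\"ahler metric has
potential $|z|^{2a}$, $0<a<1$. Its curvature is a positive multiple of
the Fubini-Study tensor on the hyperplane $z^\perp$, extended by zero.
Here $w_+>0$ everywhere.
\item The Page and Chen-LeBrun-Weber Einstein metrics, since non-K\"ahler
Einstein hermitian metrics on compact surfaces are conformal to
K\"ahler metrics with $s>0$ [L]. The top eigenvalue of $W^+$ is simple,
so $\pm J_0$ are the only minimizers.
\end{itemize}
On the other hand, take a compact K\"ahler surface with $s<0$ somewhere.
For some conformal metric its complex structure, although of type
$\W_4$, does not minimize the energy even in its homotopy class.

\subsection{Nearly-K\"ahler 6-manifolds}

Let $(M^6,g,J_0)$ be compact, connected and strictly nearly-K\"ahler,
scaled so that $s=30$. Types of forms refer to $J_0$, and
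$\nabla=D+\xi$ as before. We recall some standard facts ([G2], [MS]).
The tensor $\xi$ is a $D$-parallel 3-form, and in a suitable orthonormal
frame
$$\omega_0=e^{12}+e^{34}+e^{56},\qquad
\xi=\tfrac12\mbox{Re}\,(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6).$$
For a tensor $\eta$ put $\xi\eta=\sum e^\alpha\otimes\xi_\alpha\eta$. Then
$|\xi u|=|u|$ for vectors $u$. Each $\xi_\alpha$ acts skew-symmetrically
on 2-forms and interchanges $[[\Lambda^{1,1}]]$ and $[[\Lambda^{2,0}]]$.
Let $\gamma=c_1e^{12}+c_2e^{34}+c_3e^{56}$, and let
$\beta\in[[\Lambda^{2,0}]]$ have component $\beta_{jk}$ along the product
of the $j$-th and $k$-th complex lines. A direct computation gives
\begin{equation}\label{xi1}
\sum_\alpha\la\xi_\alpha\gamma,\beta\ra^2=\frac12\sum_{j<k}(c_j+c_k)^2|\beta_{jk}|^2,
\end{equation}
\begin{equation}\label{xi2}
|\xi\gamma|^2=\sum_{j<k}(c_j+c_k)^2,\qquad|\xi\beta|^2=2|\beta|^2.
\end{equation}
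In particular $\nabla^*\nabla\omega_0=4\omega_0$ and $E(J_0)=12\,vol(M)$.

\begin{teo}
If $M$ is not the round sphere, there is an $\varepsilon>0$ such that
$E(J)>E(J_0)$ for every orthogonal $J\neq J_0$ with
$\sup|J-J_0|<\varepsilon$.
\end{teo}

\pf For $J$ near $J_0$ write $\eta=\omega-\omega_0=\beta+\gamma$, with
$\beta\in[[\Lambda^{2,0}]]$ and $\gamma\in[[\Lambda^{1,1}]]$. The form
$\beta$ is a coordinate on $Z_x$ near $\omega_0$, and $\gamma$ is a
smooth $U_3$-equivariant function of $\beta$ vanishing to second order.
So $|\gamma|\leq C|\beta|^2$ and $|D\gamma|\leq C|\beta||D\beta|$. Since
$2\la\omega_0,\eta\ra=-|\eta|^2$,
$$E(J)-E(J_0)=\int_M|\nabla\eta|^2-4|\eta|^2
={\cal H}(\beta)+O\big(\sup|\beta|\,\|\beta\|^2_{W^{1,2}}\big),$$
where ${\cal H}(\beta)=\int_M|D\beta|^2-2|\beta|^2$. It suffices to show
that ${\cal H}$ is positive definite, for then, by ellipticity, it
dominates a positive multiple of $\|\beta\|^2_{W^{1,2}}$.

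We expand (\ref{plus}) to second order in $\beta$. As
$W\in S^2(\su_3)$, the term $W(\omega)=W(\gamma)$ is of fourth order.
For $i=2,3$, the linearization of $(\nabla\omega)_i$ is $(D\beta)_i$ plus
the image of $\beta$ under an $SU_3$-equivariant linear map
$[[\Lambda^{2,0}]]\to\W_i$. This map is zero, because
$[[\Lambda^{2,0}]]\cong\C^3$, while $\W_2\cong\su_3\oplus\su_3$ and
$\W_3\cong S^2\C^3$. Hence
$${\cal H}(\beta)=\int_M\tfrac32|(D\beta)_2|^2+|(D\beta)_3|^2\geq0.$$

Suppose ${\cal H}(\beta)=0$, and write $\beta=\xi(u,\cdot,\cdot)$ for a
vector field $u$. Then $\int|Du|^2=2\int|u|^2$. Moreover $Du$ and
$D(J_0u)$ have no components of type $\su_3$ or $S^2\C^3$, so their
trace-free symmetric parts vanish. Since $\xi$ is a 3-form, $u$ and
$J_0u$ are conformal vector fields. On a compact Einstein manifold other
than the round sphere, conformal fields are Killing [YN]. As
$\mbox{Ric}=5g$, Bochner's formula gives
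$$\int_M|\nabla u|^2+|\nabla(J_0u)|^2=10\int_M|u|^2.$$
But $\nabla u=Du+\xi u$ and $\nabla(J_0u)=J_0(Du-\xi u)$, so the
left-hand side equals $2\int(|Du|^2+|u|^2)=6\int|u|^2$. Hence $u=0$.
\qed

\subsection{$\C P^3$ and the flag manifold}

The local minimum of Theorem 4 need not be an absolute one. In the next
two examples the minimizers are of type $\W_3$, which does not occur in
Theorem 1.

\begin{teo}
Let $M$ be $\C P^3=SO_5/U_2$ or $SU_3/T^2$, with its homogeneous
nearly-K\"ahler structure $(g,J_0)$. Then $\min E=\frac13E(J_0)$, and
the minimum is attained exactly by the invariant integrable complex
structures.
\end{teo}

\pf Decompose an arbitrary 2-form as $\eta=\beta+\gamma$, as above. Since
$D\xi=0$, integration by parts gives
$\int\la D\beta,\xi\gamma\ra=\int\la D\gamma,\xi\beta\ra$. Hence
$${\cal Q}(\eta):=\int_M|\nabla\eta|^2-|\xi\eta|^2
=\int_M|D\gamma|^2+4\la D\gamma,\xi\beta\ra+|D\beta|^2.$$
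We claim that ${\cal Q}\geq0$. Completing the square and using
(\ref{xi2}),
$${\cal Q}(\eta)\geq\int_M|D\beta|^2-8|\beta|^2.$$

The form ${\cal Q}$ is invariant under $G=SO_5$ or $SU_3$, so we may
treat one isotypic component at a time. The metric is induced by
$-\frac1{12}$ times the Killing form, $D$ is the canonical homogeneous
connection, and on sections of $[[\Lambda^{2,0}]]\cong TM$ the operator
$D^*D+4$ is the Casimir operator of $G$ [MS]. The trivial
representation does not occur among these sections. The other
representations of $SO_5$ and of $SU_3/\mathbb{Z}_3$ have Casimir
eigenvalue at least 12, except for the representation $\R^5$ of $SO_5$,
where it is 8. This proves the claim on all components but that one.

For $\C P^3$, write $\omega_0=\omega_h+\omega_v$, where
$\omega_h=e^{12}+e^{34}$ and $\omega_v=e^{56}$ are invariant. The centre
of $U_2$ acts on $T^{1,0}$ with weights $1,1,-2$, and
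$\R^5=\R\oplus\C^2$ with weights $0$ and $1$. By Frobenius reciprocity,
on the $\R^5$-component $\gamma$ takes values in the $D$-parallel bundle
spanned by $\omega_h$ and $\omega_v$, and $\beta_{12}=0$. So only the
projection of $\xi\beta$ to
$\Lambda^1\otimes\mbox{span}(\omega_h,\omega_v)$ contributes to
${\cal Q}$. By (\ref{xi1}), its squared norm is
$(\frac14+\frac12)|\beta|^2$. Completing the square now gives
${\cal Q}(\eta)\geq\int|D\beta|^2-3|\beta|^2=\int|\beta|^2$, and the
claim follows.

Now let $J$ be orthogonal. Replacing it by $-J$ if necessary, we may
assume that it induces the same orientation as $J_0$. At each point
there is then a $J_0$-unitary frame in which
$$\omega=e^{12}+c\,(e^{34}+e^{56})+\sqrt{1-c^2}\,(e^{35}-e^{46}),\qquad|c|\leq1.$$
By (\ref{xi2}), $|\xi\omega|^2=4+2(1+c)^2$. Therefore
$$E(J)={\cal Q}(\omega)+\int_M4+2(1+c)^2\geq4\,vol(M)=\tfrac13E(J_0).$$
Equality holds if and only if $c\equiv-1$ and ${\cal Q}(\omega)=0$. When
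$c\equiv-1$ we have $\beta=0$, so the second condition means $D\omega=0$.
The holonomy of $D$ is the full linear isotropy group, so this says that
$J$ is invariant. The invariant structures are obtained from $J_0$ by
changing its sign on some isotropy summands. Those with $c=-1$ are the
ones other than $\pm J_0$, and these are the integrable ones. \qed

\note Theorem 1 characterizes the minimizers for a whole conformal
class, and we have no such characterization for a single metric. In
particular, we have not been able to decide whether $J_0$ is an absolute
minimizer on the remaining homogeneous nearly-K\"ahler manifold,
$S^3\times S^3$.

\section{References.}

\mn [Be] A. Besse, {\it Einstein manifolds} (Springer, Berlin, 1987).

\mn [BH] G. Bor and L. Hern\'andez-Lamoneda, {\it Bochner formulae for
orthogonal $G$-structures on compact manifolds}, Diff. Geom. Appl. 15
(2001), 265--286.

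\mn [BHS] G. Bor, L. Hern\'andez-Lamoneda and M. Salvai, {\it Orthogonal
almost-complex structures of minimal energy}, Geom. Dedicata 127 (2007),
75--85; math/0609511.

\mn [BL] C. Bishop and C. LeBrun, {\it Anti-self-dual 4-manifolds,
quasi-Fuchsian groups, and almost-K\"ahler geometry}, arXiv:1708.03824.

\mn [BS] A. Borel and J.-P. Serre, {\it Groupes de Lie et puissances
r\'eduites de Steenrod}, Amer. J. Math. 75 (1953), 409--448.

\mn [Bu] J.-B. Butruille, {\it Espace de twisteurs d'une vari\'et\'e
presque hermitienne de dimension 6}, math/0503150.

\mn [CDDHO] D. Catalano, F. Defever, R. Deszcz, M. Hotlo\'s and Z.
Olszak, {\it A note on almost K\"ahler manifolds}, Abh. Math. Sem. Univ.
Hamburg 69 (1999), 59--65.

\mn [CI] R. Cleyton and S. Ivanov, {\it Conformal equivalence between
certain geometries in dimension 6 and 7}, Math. Res. Lett. 15 (2008);
math/0607487.

\mn [D] J. Davidov, {\it Harmonic almost Hermitian structures},
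arXiv:1605.06804.

\mn [dRS] H. del Rio and S. Simanca, {\it The Yamabe problem for almost
Hermitian manifolds}, J. Geom. Anal. 13 (2003), 185--203.

\mn [F] T. Friedrich, {\it Nearly K\"ahler and nearly parallel
$G_2$-structures on spheres}, math/0509146.

\mn [FL] D. Fadel and E. Loubeau, {\it Topology of isometric classes and
flows of geometric structures}, arXiv:2606.12031.

\mn [Fr] D. Fried, {\it Closed similarity manifolds}, Comment. Math.
Helv. 55 (1980), 576--582.

\mn [G1] A. Gray, {\it Curvature identities for Hermitian and almost
Hermitian manifolds}, T\^ohoku Math. J. 28 (1976), 601--612.

\mn [G2] A. Gray, {\it The structure of nearly K\"ahler manifolds},
Math. Ann. 223 (1976), 233--248.

\mn [GH] A. Gray and L. Hervella, {\it The sixteen classes of almost
Hermitian manifolds and their linear invariants}, Ann. Mat. Pura Appl.
123 (1980), 35--58.

\mn [GM] J.C. Gonz\'alez-D\'avila and F. Mart\'{\i}n Cabrera, {\it
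Harmonic $G$-structures}, arXiv:0706.0116.

\mn [He] W. He, {\it Energy minimizing harmonic almost complex
structures}, arXiv:1907.12211.

\mn [Ka] O. Kassabov, {\it Conformal flat $AK_2$-manifolds}, Pliska
Stud. Math. Bulgar. 9 (1987), 12--16; arXiv:1001.4330.

\mn [Ki] K.-D. Kirchberg, {\it Some integrability conditions for almost
K\"ahler manifolds}, math/0304092.

\mn [Km] Y. Kamishima, {\it Conformally flat manifolds whose development
maps are not surjective. I}, Trans. Amer. Math. Soc. 294 (1986),
607--623.

\mn [L] C. LeBrun, {\it Einstein metrics on complex surfaces}, in:
Geometry and Physics (Aarhus, 1995), Lect. Notes Pure Appl. Math. 184
(1997), 167--176.

\mn [MS] A. Moroianu and U. Semmelmann, {\it The Hermitian Laplace
operator on nearly K\"ahler manifolds}, Comm. Math. Phys. 294 (2010),
251--272.

\mn [OS] T. Oguro and K. Sekigawa, {\it Non-existence of almost K\"ahler
structure on hyperbolic spaces of dimension $2n(\geq4)$}, Math. Ann. 300
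(1994), 317--329.

\mn [S] K. Sekigawa, {\it On some compact Einstein almost K\"ahler
manifolds}, J. Math. Soc. Japan 39 (1987), 677--684.

\mn [SU] R. Schoen and K. Uhlenbeck, {\it A regularity theory for
harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

\mn [YN] K. Yano and T. Nagano, {\it Einstein spaces admitting a
one-parameter group of conformal transformations}, Ann. of Math. 69
(1959), 451--461.

\end{document}
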